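\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Pollution-free isogeometric discretizations of the Helmholtz problem down to two degrees of freedom per wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the resolution that isogeometric analysis needs to avoid the pollution effect for the Helmholtz equation. We consider multi-patch domains with smooth boundaries and piecewise smooth coefficients in any dimension, and assume that the solution operator grows at most polynomially in the wavenumber. For splines of maximum smoothness, the Galerkin method is quasi-optimal with any fixed number $\nu>2$ of knots per local wavelength, provided that the degree grows logarithmically in the wavenumber. The factor in front of the logarithm is explicit. An example shows that neither this factor nor the number $2$ can be reduced. For continuous $hp$ finite elements on the same patches, any number of degrees of freedom per wavelength larger than $\pi$ suffices. No analyticity of the geometry or of the coefficients is required.
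\end{abstract}

\end{frontmatter}

\section{Introduction}

Isogeometric analysis (IgA, cf.~\cite{HCB}) discretizes partial differential equations with splines, which are defined on the unit cube and mapped to the patches of the computational domain. For splines of maximum smoothness, the number of unknowns per knot span is essentially one, whatever the degree $p$ is. This makes them attractive for waves, where the cost is measured in degrees of freedom per wavelength. The sampling theorem suggests two as the lowest possible value.

Resolving the solution is not enough for a Galerkin method. For the Helmholtz equation with wavenumber $k$ and fixed $p$, the number of degrees of freedom per wavelength has to grow with $k$. This is the pollution effect (cf.~\cite{BS,IB}). Sharp estimates for fixed $p$, with constants depending on $p$, are given in~\cite{DW,GS}. Melenk and Sauter~\cite{MS10,MS11} proved that $hp$ finite elements are free of pollution if $p\ge C\log k$ and $kh/p$ is sufficiently small. Their result was extended to variable coefficients and to more general scatterers in~\cite{LSW22,GLSW,BCM}. These theorems do not say how small $kh/p$ has to be, and they assume that the boundaries of obstacles and the material interfaces are analytic. For boundary integral equations, including trigonometric discretizations, see~\cite{GRS}.

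Explicit thresholds are known from dispersion analysis, which treats constant coefficients on uniform grids without boundary. It predicts $\pi$ degrees of freedom per wavelength for finite elements of high degree (cf.~\cite{Ainsworth}), and accuracy in almost the whole frequency range up to the sampling limit for smooth splines (cf.~\cite{HRS}; see~\cite{DM} for experiments). To our knowledge, it has been open whether the Galerkin method is stable and quasi-optimal at these resolutions for boundary value problems on curved domains or with variable coefficients.

We answer this question for smooth boundaries and interfaces. Let $\rho$ be the norm of the scaled solution operator, so $\rho\sim k$ in the absence of trapping. Suppose that there are at least $\nu$ knots per local wavelength in each parametric direction, and let $2<\nu'<\nu$. We show that
\begin{equation}\label{eq:intro}
 \|u-u_h\|_k\le C\bigl(1+\rho\,(\nu'-1)^{-p}\bigr)\inf_{v_h\in V_h}\|u-v_h\|_k
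\end{equation}
whenever $\rho\,(\nu'-1)^{-2p}$ is sufficiently small, with $C$ independent of $k$, $h$ and $p$ (Theorem~\ref{thm:main}). Hence, a degree slightly above $\log\rho/\log(\nu-1)$ removes the pollution. Theorem~\ref{thm:sharp} shows that the base $\nu-1$ and the threshold $2$ are sharp. Theorem~\ref{thm:fem} gives the threshold $\pi$ for finite elements. All data are only assumed to be piecewise $C^\infty$.

Our argument has parallels with the approach of Sogn and Takacs~\cite{ST}, which builds on~\cite{TT}. They obtain degree-robust multigrid solvers by reflecting functions at the boundary, splitting off a part that satisfies an inverse inequality, and balancing that inequality against a robust approximation error estimate in a duality argument. We apply the idea of reflection to the continuous problem. It isolates the low frequencies, outside of which the Helmholtz form is coercive. For the solutions generated by these frequencies, we prove an inverse inequality for derivatives of order up to $\log k$. Its constant is, up to an arbitrarily small loss, the local wavenumber, also at boundaries and interfaces. This is the main new step. We combine it with the spline estimate from~\cite{SMS}, with the multi-patch projector from~\cite{Takacs} and with the duality argument from~\cite{GS}, which refines that of Schatz~\cite{Schatz}. Frequency splittings for the Helmholtz equation go back to~\cite{MS10}.

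We assume that the geometry is represented exactly and that all integrals are computed exactly. Domains with corners are not covered.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:approx} contains the approximation error estimates, and Section~\ref{sec:split} the splitting and the inverse inequality. The convergence theorems follow in Section~\ref{sec:conv} and the lower bounds in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model problem}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain with smooth boundary, where smooth always means $C^\infty$. Let $\Sigma\subset\Omega$ be a finite, possibly empty, union of disjoint smooth closed hypersurfaces, and set $\Gamma:=\partial\Omega\cup\Sigma$. The components of $\Omega\setminus\Sigma$ are called subdomains. On the closure of each subdomain, the coefficients $\alpha$ and $n$ are smooth and positive. They may jump across $\Sigma$. The slowness is
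\[
 s:=\sqrt{n/\alpha},
\]
where we take the larger of the two one-sided values on $\Sigma$. The local wavelength is $2\pi/(ks)$.

Let $\Gamma_D$ be a union of components of $\partial\Omega$, and let $\beta$ be smooth and real on $\partial\Omega\setminus\Gamma_D$. We equip the complex space $V:=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$ with the norm
\[
 \|v\|_k^2:=\|Dv\|^2+\|v\|^2,\qquad D:=-\ii k^{-1}\nabla .
\]
The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. The following problem includes sound-soft, sound-hard and penetrable obstacles and impedance conditions. For the exact radiation condition, see Remark~\ref{rem:dtn}.

\begin{problem}\label{prob:cont}
For $f\in L^2(\Omega)$, find $u\in V$ with
\[
 a(u,v):=(\alpha Du,Dv)-(nu,v)-\ii k^{-1}(\beta u,v)_{L^2(\partial\Omega\setminus\Gamma_D)}=(f,v)\quad\forall\,v\in V.
\]
\end{problem}

The trace inequality $\|v\|_{L^2(\partial\Omega)}\le Ck^{1/2}\|v\|_k$ shows that $a$ is bounded uniformly in $k\ge1$. Moreover, $a(u,v)=a(\bar v,\bar u)$.

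\begin{assumption}\label{ass:poly}
For a fixed $M\ge1$, we only consider wavenumbers for which Problem~\ref{prob:cont} is uniquely solvable and
\[
 \rho:=\max\Bigl\{1,\ \sup_{f\ne0}\|u\|_k/\|f\|\Bigr\}\le k^M .
\]
\end{assumption}

This is the usual hypothesis of the $hp$ theory. For example, $\rho\le Ck$ for the interior impedance problem with constant coefficients (cf.~\cite{BSW}). For exterior problems, a polynomial bound holds for most wavenumbers even if there is trapping (cf.~\cite{LSW21}).

\subsection{Spline space}

For $h^{-1}\in\mathbb N$, let $S_{p,h}$ be the space of $C^{p-1}$ splines of degree $p$ on $(0,1)$ with knots $h,2h,\ldots,1-h$. The space $S_{0,h}$ consists of the piecewise constants.

The domain is the union of finitely many non-overlapping patches $\Omega_j=G_j(\widehat\Omega)$, where $\widehat\Omega:=(0,1)^d$. Each patch lies in one subdomain. On patch $j$, we use the grid size $h_{j,i}$ in direction $i$.

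\begin{assumption}\label{ass:geo}
Each $G_j$ is a smooth diffeomorphism of the closed cube onto $\overline{\Omega_j}$, independent of $k$. Patches meet in common faces of any dimension, on which the parameterizations and the grids agree up to a symmetry of the cube. Each set $G_j^{-1}(\Gamma)$ is empty or a union of $(d-1)$-dimensional faces.
\end{assumption}

For $p\ge1$, we set
\[
 V_h:=\{v\in V:\ v\circ G_j\in S_{p,h_{j,1}}\otimes\cdots\otimes S_{p,h_{j,d}}\ \text{for all }j\}.
\]

\begin{problem}\label{prob:disc}
Find $u_h\in V_h$ with $a(u_h,v_h)=(f,v_h)$ for all $v_h\in V_h$.
\end{problem}

We measure the resolution by
\begin{equation}\label{eq:theta}
 \theta:=\max_{j,i}\frac{k\,h_{j,i}\,\sigma_{j,i}}{\pi},\qquad
 \sigma_{j,i}:=\max_{x\in[0,1]^d}s(G_j(x))\,|\partial_iG_j(x)| .
\end{equation}
As $h_{j,i}|\partial_iG_j|$ is the local physical length of a knot span, $\nu=2/\theta$ is the smallest number of knots per local wavelength. We fix an arbitrary $\eps\in(0,1)$. Until the end of Section~\ref{sec:conv}, we assume $\theta\le1-\eps$ and write
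\begin{equation}\label{eq:q}
 \lambda:=\sqrt{1+\eps},\qquad \vartheta:=(1+\eps)\theta\le1-\eps^2,\qquad q:=\frac{\vartheta}{2-\vartheta}<1 .
\end{equation}

\begin{notation}
The positive constants $c$, $C$ and $k_0$ are independent of $k$, of the grids, of $p$ and of the functions being estimated. They may depend on the geometry, the coefficients, $\eps$, $M$, the exponent $N$ where it occurs, and fixed auxiliary objects such as cut-off functions. We always assume $k\ge k_0$. A function or an operator is \emph{negligible} if its $L^2$ norm is $\mathcal O(k^{-N})$ for every $N$, with the same uniformity.
\end{notation}

\subsection{Regularity}

We will need right-hand sides that oscillate at most slightly faster than the waves.

\begin{definition}\label{def:source}
A \emph{source operator} is a map
\[
 Fb=\sum_{\ell=1}^L 1_{O_\ell}\,\chi_\ell\,(b_\ell\circ\Psi_\ell).
\]
Here, $O_\ell$ is a subdomain, $\chi_\ell\in C_c^\infty(\R^d)$, and $\Psi_\ell$ is a smooth diffeomorphism defined near $\operatorname{supp}\chi_\ell$. The map acts on tuples $b=(b_\ell)$ of functions in $L^2(\R^d)$ whose Fourier transforms vanish for $|\xi|>ks_\ell$. The numbers $s_\ell$ are required to satisfy
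\[
 s_\ell\,|\Psi_\ell'(x)|\le\lambda\,s(x)\qquad\forall\,x\in\operatorname{supp}\chi_\ell\cap\overline{O_\ell},
\]
where $|\Psi_\ell'|$ is the spectral norm of the Jacobian. All of $L$, $O_\ell$, $\chi_\ell$, $\Psi_\ell$ and $s_\ell$ are independent of $k$.
\end{definition}

A smoothly truncated plane wave in a homogeneous part of the medium is of this form. Suppose that $z\in V$ satisfies
\begin{equation}\label{eq:z}
 a(z,v)=(Fb,v)\quad\forall\,v\in V,\qquad \|z\|_k+\|b\|\le1 .
\end{equation}
On each subdomain $O$, we have $\|Fb\|_{H^m(O)}\le C_mk^m$. We move the terms with $n$ and $\beta$ to the right-hand side and apply the shift theorems for boundary value and transmission problems (cf.~\cite[Chapter~4]{McLean}). Induction on $m$ gives
\begin{equation}\label{eq:tempered}
 \|z\|_{H^m(O)}\le C_mk^m\qquad\forall\,m\in\mathbb N .
\end{equation}
We have no control over the growth of $C_m$, and we use~\eqref{eq:tempered} only for fixed $m$.

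\section{Approximation error estimates}\label{sec:approx}

\subsection{Approximation error estimates for the univariate case}

Let $Q$ be the $L^2$-orthogonal projector onto $S_{p-1,h}$. Sande, Manni and Speleers~\cite{SMS} proved that
\begin{equation}\label{eq:sms}
 \|(I-Q)w\|\le(h/\pi)^m\|w^{(m)}\|\qquad\forall\,w\in H^m(0,1),\quad 0\le m\le p.
\end{equation}
As in~\cite{ST}, we pass to the next degree by integration and define
\[
 \Pi v(x):=v(0)+\int_0^xQv'\,\mathrm dt\ \in S_{p,h}.
\]

\begin{lemma}\label{lem:ritz}
For $v\in H^1(0,1)$, the error $e:=v-\Pi v$ vanishes at $0$ and $1$ and satisfies $e'=(I-Q)v'$ and $\|e\|\le(h/\pi)\|e'\|$.
\end{lemma}
\begin{proof}
The derivative $e'$ is orthogonal to $S_{p-1,h}$, which contains the constants. So, $e(1)=e(0)=0$. If $y'=e$, then $\|e\|^2=-(e',y-Qy)\le(h/\pi)\|e'\|\|e\|$.
\end{proof}

If $\|w^{(m)}\|\le(t\pi/h)^m$, then~\eqref{eq:sms} gives the rate $t^p$. Derivatives of order larger than $p$ lead to a better rate. It is the aliasing factor of Schoenberg's exponential splines (cf.~\cite{Schoenberg}), obtained here on a bounded interval and from bounds on derivatives alone.

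\begin{theorem}\label{thm:alias}
Let $0<t\le1$ and $w\in H^{9p}(0,1)$ with $\|w^{(m)}\|\le(t\pi/h)^m$ for $p\le m\le9p$. Then,
\[
 \|(I-Q)w\|\le7\Bigl(\frac{t}{2-t}\Bigr)^p .
\]
The same holds for functions with values in a Hilbert space.
\end{theorem}
\begin{proof}
Let $q_t:=t/(2-t)$, so $t\le2q_t$. For $p=1$, the claim follows from~\eqref{eq:sms}. For $p\ge2$, let $P$ be the Taylor polynomial of degree $7p$ of $(1+\zeta)^{-p}$ at $0$, and write
\[
 (1+\zeta)^pP(\zeta)=1+R(\zeta).
\]
The polynomial $R$ only contains powers $\zeta^m$ with $7p<m\le8p$. Its coefficients are bounded in modulus by the Taylor coefficients $c_m$ of $(1+\zeta)^p(1-\zeta)^{-p}$. With $g:=w^{(p)}$ and $\omega_l:=2\pi l/h$, we define
\[
 y:=\sum_{l\ne0}\frac{e^{\ii\omega_lx}}{(\ii\omega_l)^p}P\Bigl(\frac{\partial}{\ii\omega_l}\Bigr)g,\qquad
 r:=\sum_{l\ne0}e^{\ii\omega_lx}R\Bigl(\frac{\partial}{\ii\omega_l}\Bigr)g .
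\]
The $l$-th term of $y$ has norm at most
\[
 \Bigl(\frac{t}{2|l|}\Bigr)^p\Bigl(1-\frac{t}{2|l|}\Bigr)^{-p}\le q_t^p\,|l|^{-p},
\]
so $\|y\|\le\frac{\pi^2}3q_t^p$. Using $\sum_mc_m(3/4)^m=7^p$ and $14\,(2/3)^7<1$, we obtain
\[
 (h/\pi)^p\|r\|\le t^p\sum_{l\neq0}\sum_{m>7p}c_m(2|l|)^{-m}
 \le\frac{\pi^2}3\,t^p\,7^p\,(2/3)^{7p}\le\frac{\pi^2}3q_t^p .
\]
By the Poisson summation formula, we have in the sense of distributions on $(0,1)$
\[
 (w+y)^{(p)}=g\sum_{l\in\mathbb Z}e^{\ii\omega_lx}+r=h\sum_{0<jh<1}g(jh)\,\delta_{jh}+r .
\]
Hence, $w+y$ is the sum of a spline in $S_{p-1,h}$ and a function whose $p$-th derivative is $r$. Now~\eqref{eq:sms} gives $\|(I-Q)w\|\le\|y\|+(h/\pi)^p\|r\|\le7q_t^p$. Estimate~\eqref{eq:sms} extends coordinatewise to Hilbert space valued functions, and the rest of the proof is unchanged.
\end{proof}

\subsection{Approximation error estimates for the physical domain}

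\begin{definition}\label{def:resolved}
Let $v\in V$ be smooth on each closed patch. We call $v$ \emph{$(N,K)$-resolved} if for all $j$, all $i$ and all $\gamma\in\{0,1\}^d$ there is a function $w$ on $\widehat\Omega$ with
\[
 \|D^\gamma(v\circ G_j)-w\|\le Kk^{-N}
\]
and
\[
 \|D_i^mw\|\le K\bigl((1+\eps)\sigma_{j,i}\bigr)^m\qquad\text{for }0\le m\le N\log k .
\]
\end{definition}

\begin{theorem}\label{thm:approx}
Let $N\ge1$ and $N':=9N/\eps^2$. If $v$ is $(N',K)$-resolved, then
\[
 \inf_{v_h\in V_h}\|v-v_h\|_k\le CK(q^p+k^{-N}).
\]
\end{theorem}
\begin{proof}
Let $\Pi_i$ and $Q_i$ be the univariate projectors acting in direction $i$. Following~\cite{Takacs}, we define $v_h\circ G_j:=\Pi_1\cdots\Pi_d(v\circ G_j)$. The projector $\Pi$ interpolates at both end points and commutes with $x\mapsto1-x$. So, the trace of $v_h$ on a face is the tensor-product projection of the trace of $v$. Assumption~\ref{ass:geo} yields $v_h\in V_h$.

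The norm $\|y\|_{\rm mix}^2:=\sum_{\gamma\in\{0,1\}^d}\|D^\gamma y\|^2$ is the tensor product of the univariate norms $\|\cdot\|_k$. By Lemma~\ref{lem:ritz} and $kh_{j,i}\le C$, each $\Pi_i$ is uniformly bounded in this norm. From $I-\Pi_1\cdots\Pi_d=\sum_i\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)$ and Lemma~\ref{lem:ritz}, we obtain
\[
 \|v-v_h\|_k\le C\sum_{j,i,\gamma}\|(I-Q_i)D^\gamma(v\circ G_j)\| .
\]
In each term, we replace $D^\gamma(v\circ G_j)$ by the function $w$ from Definition~\ref{def:resolved}, at the cost of $Kk^{-N'}$. We regard $w$ as a function of $x_i$ with values in $L^2((0,1)^{d-1})$. It satisfies $\|\partial_i^mw\|\le K(\vartheta\pi/h_{j,i})^m$ for $m\le N'\log k$.

If $9p\le N'\log k$, Theorem~\ref{thm:alias} gives $\|(I-Q_i)w\|\le7Kq^p$. Otherwise, we use~\eqref{eq:sms} with $m=\lfloor N'\log k/9\rfloor$ and obtain the bound $K(1-\eps^2)^m\le CKk^{-N}$.
\end{proof}

\section{Frequency splitting and an inverse inequality}\label{sec:split}

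\subsection{Splitting off the low frequencies}

The usual G\aa rding inequality adds a multiple of $\|v\|^2$ to the form. This leads to the requirement that $kh$ is small. We only add the frequencies up to about the local wavenumber. Reflection defines them near $\Gamma$ without a loss in the constant.

\begin{theorem}\label{thm:garding}
There is a uniformly bounded linear operator $T$ from $L^2(\Omega)$ into a space of band-limited tuples as in Definition~\ref{def:source} such that $T^*$ is given by a source operator and
\begin{equation}\label{eq:garding}
 \operatorname{Re}a(v,v)+\|Tv\|^2\ge c\,\|v\|_k^2\qquad\forall\,v\in V .
\end{equation}
\end{theorem}
\begin{proof}
Near $\Gamma$, let $\mathcal R$ be the reflection along the normals of $\Gamma$. It is a smooth involution, and its Jacobian is orthogonal on $\Gamma$. We cover the closure of each subdomain by finitely many balls of radius at most $\delta$, each of which is centered on $\Gamma$ or disjoint from $\Gamma$. We choose real cut-off functions $\chi_\ell$ supported in these balls whose squares sum to one on that subdomain. Let $O_\ell$ be the subdomain belonging to $\chi_\ell$, and let $\alpha_\ell$ and $n_\ell$ be the values of its coefficients at the center of the ball.

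Set $v_\ell:=\chi_\ell v|_{O_\ell}$. Let $\widetilde v_\ell\in H^1(\R^d)$ be its extension by $v_\ell\circ\mathcal R$ across $\Gamma$, if the ball meets $\Gamma$, and by zero elsewhere. Let $T_\ell v$ be the part of $\widetilde v_\ell$ with frequencies $|\xi|\le ks_\ell$, where $s_\ell^2:=\lambda n_\ell/\alpha_\ell$. Plancherel's theorem gives
\[
 \|\widetilde v_\ell\|^2\le s_\ell^{-2}\|D\widetilde v_\ell\|^2+\|T_\ell v\|^2 .
\]
The reflection multiplies both $\|v_\ell\|^2$ and $\|Dv_\ell\|^2$ by $2+\mathcal O(\delta)$. Therefore,
\[
 (nv_\ell,v_\ell)\le\lambda^{-1}(1+C\delta)(\alpha Dv_\ell,Dv_\ell)+C\|T_\ell v\|^2 ,
\]
with $C$ independent of $\delta$. We fix $\delta$ such that the first factor is less than one. We sum over $\ell$ and use $\sum_\ell|Dv_\ell|^2=|Dv|^2+\mathcal O(k^{-2})|v|^2$. For large $k$, there is some $\mu<1$ with
\[
 (nv,v)\le\mu^2(\alpha Dv,Dv)+C\sum_\ell\|T_\ell v\|^2 .
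\]
Dividing by $\mu$ shows
\[
 \operatorname{Re}a(v,v)+C\sum_\ell\|T_\ell v\|^2\ge(1-\mu)(\alpha Dv,Dv)+(\mu^{-1}-1)(nv,v).
\]
So,~\eqref{eq:garding} holds for a fixed multiple $T$ of $(T_\ell)_\ell$. Finally,
\[
 T_\ell^*b_\ell=1_{O_\ell}\chi_\ell\bigl(b_\ell+|\det\mathcal R'|\;b_\ell\circ\mathcal R\bigr),
\]
where the second term is absent for balls disjoint from $\Gamma$. As $\sqrt\lambda<\lambda$, the condition of Definition~\ref{def:source} holds if $\delta$ was chosen small enough.
\end{proof}

\subsection{Local coordinates}\label{sec:local}

For the rest of this section, we fix a source operator $F$ and let $z$ satisfy~\eqref{eq:z}. Our aim is to show that $z$ is resolved. We start with standard facts on Fourier multipliers (cf.~\cite{Zworski}).

\begin{lemma}\label{lem:fourier}
Let $\varphi\in C_c^\infty$ and $\psi:=1-\varphi$. Let $g$ be smooth and constant outside a fixed compact set.
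\begin{enumerate}
\item[(a)] If $g$ is independent of $k$, then $\|[g,\psi(D)]\|\le Ck^{-1}$.
\item[(b)] Let $\varphi_1\in C_c^\infty$ be supported in the interior of $\{\varphi=1\}$. If each derivative of $g$ is bounded by a power of $\log k$, then $D^\gamma\psi(D)\,g\,\varphi_1(D)$ is negligible for every $\gamma$.
\item[(c)] Let $\chi\in C_c^\infty$, let $\Psi$ be smooth, and let $b$ have frequencies $|\xi|\le ks_*$ and $\|b\|\le1$. If $\varphi=1$ near $\{\Psi'(x)^\top\xi:x\in\operatorname{supp}\chi,\ |\xi|\le s_*\}$, then $\psi(D)(\chi\,b\circ\Psi)$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $g$ has compact support. In Fourier variables, the kernel of the operator in (a) is bounded by $Ck^{-1}|\xi-\eta||\widehat g(\xi-\eta)|$. The kernel in (b) vanishes unless $|\xi-\eta|\ge ck$, and it is bounded there by $C|\xi-\eta|^{|\gamma|}|\widehat g(\xi-\eta)|$. Young's inequality gives both claims.

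In (c), the Fourier transform of $\chi\,b\circ\Psi$ at $\xi$ is a constant multiple of
\[
 \int\widehat b(\eta)\int\chi(x)e^{\ii(\eta\cdot\Psi(x)-\xi\cdot x)}\,\mathrm dx\,\mathrm d\eta .
\]
If $\xi/k\in\operatorname{supp}\psi$, the gradient of the phase has length at least $c(k+|\xi|)$, and its higher derivatives are $\mathcal O(k)$. Integration by parts bounds the inner integral by $C_N(k+|\xi|)^{-N}$. As $\|\widehat b\|_{L^1}\le Ck^{d/2}$, the claim follows.
\end{proof}

Fix a patch $j$ and a point of the closed cube. We translate this point to the origin and extend $G_j$ to a diffeomorphism $\Phi$ on a neighborhood of $U:=(-\delta,\delta)^d$. If $\Phi(0)\notin\Gamma$, we take $\delta$ so small that $\Phi(U)$ does not meet $\Gamma$.

If $\Phi(0)\in\Gamma$, the origin lies on a face that is mapped into $\Gamma$. After a symmetry of the cube, this face lies in $\{x_d=0\}$ and the patch in $\{x_d>0\}$. We choose the extension such that $\Phi^{-1}(\Gamma)=\{x_d=0\}$. This is possible because, in normal coordinates for $\Gamma$, the last component of $G_j$ is $x_d$ times a nonvanishing smooth function. It suffices to extend that function and the other components.

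We write $x=(x',x_d)$ and $D=(D',D_d)$, and keep the letter $z$ for $z\circ\Phi$. For $d=1$, all tangential operators are to be omitted. With $J:=|\det\Phi'|$, the form becomes
\begin{equation}\label{eq:local}
 a(u,v)=(ADu,Dv)-(\widetilde nu,v)-\ii k^{-1}(\widetilde\beta u,v)_{\{x_d=0\}},
\end{equation}
where $A=\alpha J\,\Phi'^{-1}\Phi'^{-\top}$ and $\widetilde n=nJ$. The real function $\widetilde\beta$ only occurs on $\partial\Omega\setminus\Gamma_D$. The right-hand side is $g:=J\,(Fb)\circ\Phi$. We define
\[
 H:=\Phi'(0)^{-1}\Phi'(0)^{-\top},\qquad |\xi'|_*^2:=\min_{\xi_d}H\xi\cdot\xi,\qquad s_0:=s(\Phi(0)),
\]
and fix numbers $t_1$ and $t_2$ with
\[
 \lambda s_0<t_1<t_2<(1+\eps)s_0 .
\]
Since $(H^{-1})_{ii}=|\partial_i\Phi(0)|^2$, we have
\begin{equation}\label{eq:ellipsoid}
 \max\{|\xi_i|:\ H\xi\cdot\xi\le t^2\}=t\,|\partial_i\Phi(0)| .
\end{equation}

For small $\delta$, only those terms of $F$ with $\Phi(0)\in\operatorname{supp}\chi_\ell\cap\overline{O_\ell}$ contribute on $U$. For these terms and $|\eta|\le s_\ell$, the vector $\xi=(\Psi_\ell\circ\Phi)'(0)^\top\eta$ satisfies $H\xi\cdot\xi\le\lambda^2s_0^2$. By continuity and Lemma~\ref{lem:fourier}(c), the following holds for small $\delta$.
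\begin{enumerate}
\item[(S)] For $\chi\in C_c^\infty(U)$, on each side of $\Gamma$, the function $\chi g$ differs by a negligible function from the restriction of a uniformly bounded element of $L^2(\R^d)$ whose frequencies $\xi$ satisfy $H\xi\cdot\xi\le k^2t_1^2$.
\end{enumerate}

\subsection{The tangential directions}

Let $Z:=(z,D_dz)$. Let $\mathcal C$ be the set of functions in $C_c^\infty(\R^{d-1};[0,1])$ that equal one near $\{|\xi'|_*\le t_1\}$. The next lemma is a version of the usual estimate in the elliptic region of a boundary value problem.

\begin{lemma}\label{lem:tang}
Let $\delta$ be sufficiently small. For all real $\chi\in C_c^\infty(U)$, all $\varphi\in\mathcal C$ and all $\gamma$, the function $D'^\gamma(1-\varphi(D'))(\chi Z)$ is negligible.
\end{lemma}
\begin{proof}
On each side, we extend the coefficients of~\eqref{eq:local} from $U$ such that they are constant outside a compact set and stay within $\mathcal O(\delta)$ of their one-sided values at the origin. Let $\psi:=1-\varphi(D')$ and $v:=\psi\chi z$.

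The tangential frequencies of $v$ satisfy $|\xi'|_*\ge kt_1$. The Fourier transform in $x'$ thus gives $(HDv,Dv)\ge t_1^2\|v\|^2$ on each side. With frozen coefficients, each side contributes to $\operatorname{Re}a(v,v)$ a positive multiple of $(HDv,Dv)-s_\pm^2\|v\|^2$, where $s_\pm\le s_0<t_1$ is the one-sided slowness. So, for small $\delta$, independently of $\chi$ and $\varphi$,
\begin{equation}\label{eq:coerc}
 \operatorname{Re}a(v,v)\ge c\|v\|_k^2 .
\end{equation}

Tangential multipliers preserve Dirichlet conditions and continuity across $\{x_d=0\}$. Hence, $\chi\psi v$ is an admissible test function, and $a(z,\chi\psi v)=(\psi\chi g,v)$. By (S), $\psi\chi g$ is negligible. The product rule gives $a(v,v)-a(z,\chi\psi v)=B(z,v)$ with
\begin{align*}
 B(y,v):={}&\bigl([A,\psi]\chi Dy+A\psi(yD\chi),\,Dv\bigr)+\bigl(\psi(D\chi\cdot ADy),\,v\bigr)\\
 &-\bigl([\widetilde n,\psi]\chi y,\,v\bigr)-\ii k^{-1}\bigl([\widetilde\beta,\psi]\chi y,\,v\bigr)_{\{x_d=0\}} .
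\end{align*}
We apply Lemma~\ref{lem:fourier}(a) for each fixed $x_d$. Together with $D\chi=\mathcal O(k^{-1})$ and the trace inequality, it shows $|B(y,v)|\le Ck^{-1}\|y\|_k\|v\|_k$.

Choose a real $\chi_1\in C_c^\infty(U)$ equal to one near $\operatorname{supp}\chi$, and $\varphi_1\in\mathcal C$ supported in the interior of $\{\varphi=1\}$. With $\psi_1:=1-\varphi_1(D')$, we have
\[
 B(z,v)=B(\psi_1\chi_1z,v)+B(\varphi_1(D')\chi_1z,v).
\]
After expanding the commutators, each term of the last expression contains an operator from Lemma~\ref{lem:fourier}(b). Using~\eqref{eq:coerc}, we obtain for every $N$
\[
 \|\psi\chi z\|_k\le Ck^{-1}\|\psi_1\chi_1z\|_k+Ck^{-N}.
\]
The pair $(\chi_1,\varphi_1)$ satisfies the same hypotheses as $(\chi,\varphi)$. Iterating the estimate shows that $\|\psi\chi z\|_k=\mathcal O(k^{-N})$ for every $N$. Applying this also to $\partial_d\chi$, we see that $\psi\chi Z$ is negligible. Finally,
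\[
 \|D'^\gamma\psi\chi Z\|^2\le\|\psi\chi Z\|\,\|D'^{2\gamma}(\chi Z)\|,
\]
and the last factor is bounded by~\eqref{eq:tempered}.
\end{proof}

\subsection{The transversal direction}

A Fourier transform in $x_d$ is not available at $\Gamma$. Instead, we write the equation as a first-order system in $x_d$ and bound the spectral radius of its generator. Let $I:=(0,\delta/2)$ if $\Phi(0)\in\Gamma$, and $I:=(-\delta/2,\delta/2)$ otherwise. Let $X:=L^2(\R^{d-1})^2$ and $\tau:=(1+\eps)s_0|\partial_d\Phi(0)|$. We fix some $\varphi\in\mathcal C$ supported in $\{|\xi'|_*\le t_2\}$.

\begin{lemma}\label{lem:normal}
Let $\delta$ be sufficiently small. There are $Y,W\in L^2(I;X)$ with the following properties.
\begin{enumerate}
\item[(a)] $Y=Z$ on $(-\delta/4,\delta/4)^{d-1}\times I$, and $\|Y\|\le C$.
\item[(b)] $Y-W$ and all functions $D'^\gamma(1-\varphi(D'))Y$ are negligible.
\item[(c)] For every $N$, we have $\|D_d^mW\|\le C\tau^m$ for $0\le m\le N\log k$.
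\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: The frozen system.} On the side of the patch, we solve the differential equation for $D_d^2z$ and obtain
\begin{equation}\label{eq:system}
 D_dZ=\sum_{|\gamma|\le2}\bigl(M_\gamma(x)+k^{-1}\widetilde M_\gamma(x)\bigr)D'^\gamma Z+(0,g/A_{dd})
\end{equation}
with smooth $2\times2$ matrices $M_\gamma$ and $\widetilde M_\gamma$. The eigenvalues of the companion matrix $M(\xi'):=\sum_\gamma M_\gamma(0)\xi'^\gamma$ are the roots $\zeta$ of
\[
 H(\xi',\zeta)\cdot(\xi',\zeta)=H_{dd}\bigl(\zeta-l(\xi')\bigr)^2+|\xi'|_*^2=s_+^2 .
\]
Here, $l$ is a real linear form and $s_+\le s_0$ is the slowness on the side of the patch.

Let $|\xi'|_*\le t_2$. Real roots satisfy $|\zeta|\le t_2|\partial_d\Phi(0)|$ by~\eqref{eq:ellipsoid}. If $|l|$ denotes the norm of $l$ dual to $|\cdot|_*$, then~\eqref{eq:ellipsoid} and the Cauchy--Schwarz inequality give $|\partial_d\Phi(0)|^2=|l|^2+H_{dd}^{-1}$. So, the non-real roots, which describe evanescent waves, satisfy the same bound:
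\[
 |\zeta|^2=l(\xi')^2+\frac{|\xi'|_*^2-s_+^2}{H_{dd}}\le t_2^2\,|\partial_d\Phi(0)|^2 .
\]
Choose $t_2|\partial_d\Phi(0)|<\tau_0<\tau_1<\tau_2<\tau$ and set $\mathcal A_0:=M(D')\varphi(D')$. Cauchy's integral formula on the circle of radius $\tau_0$, applied to the symbol, gives $\|\mathcal A_0^m\|\le C\tau_0^m$. For the rest of the proof, we equip $X$ with the Hilbert norm
\[
 \Bigl(\sum_{m\ge0}\tau_1^{-2m}\|\mathcal A_0^m\cdot\|^2\Bigr)^{1/2}.
\]
It is equivalent to the $L^2$ norm, uniformly in $k$ and $\delta$. In this norm, $\|\mathcal A_0\|\le\tau_1$.

\emph{Step 2: Localization.} Let $\chi\in C_c^\infty((-\delta,\delta)^{d-1})$ equal one on $[-\delta/2,\delta/2]^{d-1}$. Let $\phi\ge0$ be smooth, zero on $[-\delta/4,\delta/4]^{d-1}$ and one outside $[-\delta/2,\delta/2]^{d-1}$. We define
\[
 Y:=\omega Z,\qquad \omega(x'):=\chi(x')\exp\bigl(-\phi(x')\log^2k\bigr).
\]
Then (a) holds. Each derivative of $\omega$ is bounded by a power of $\log k$. Write $Y=\omega\chi_1Z$ with a fixed $\chi_1\in C_c^\infty(U)$, and split $\chi_1Z$ with a multiplier $\varphi_1\in\mathcal C$ supported in the interior of $\{\varphi=1\}$. Lemmas~\ref{lem:tang} and~\ref{lem:fourier}(b) show that $D'^\gamma(1-\varphi(D'))Y$ is negligible.

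The exponential factor equals $k^{-\log k}$ where $\nabla\chi\ne0$. Therefore,
\[
 D'\omega=\ii k^{-1}(\log^2k)\,(\nabla\phi)\,\omega
\]
up to a term that is $\mathcal O(k^{-N})$ for every $N$, together with all its derivatives. So, multiplying~\eqref{eq:system} by $\omega$ gives a system of the same form for $Y$, up to a negligible residual. Its coefficients differ from $M_\gamma(x)$ by $\mathcal O(k^{-1}\log^2k)$ in every $C^m$ norm.

We make three further changes, each with a negligible error. First, we replace $D'^\gamma Y$ by $D'^\gamma\varphi(D')Y$. Second, we extend the coefficients to $\R^d$ such that they equal $M_\gamma(0)$ outside a compact set and stay within $\mathcal O(\delta)+o(1)$ of these values, and we discard their frequencies above $\sqrt k$ in $x_d$. Third, we replace the source by the band-limited function from (S), multiplied by $\omega$. The result is
\begin{equation}\label{eq:ode}
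 D_dY=\mathcal A(x_d)Y+E+r\qquad\text{on }I,
\end{equation}
where $r$ is negligible. By~\eqref{eq:ellipsoid}, and as $\omega$ does not depend on $x_d$, we have $\|D_d^mE\|\le C\tau^m$ for all $m$. For small $\delta$ and large $k$, the operators $\mathcal A(x_d)$ on $X$ satisfy
\begin{equation}\label{eq:A}
 \|\mathcal A(x_d)\|\le\tau_2,\qquad \|D_d^m\mathcal A(x_d)\|\le Ck^{-m/2}\qquad\forall\,x_d\in\R,\ m\ge1,
\end{equation}
with $C$ independent of $m$.

\emph{Step 3: Smoothing the residual.} Extend $r$ by zero to $\R$. Let $P$ be the Fourier projector in $L^2(\R;X)$ onto $|D_d|>2\tau$. Since $\|D_d^{-1}P\mathcal A\|\le1/2$, the equation
\[
 y=D_d^{-1}P(\mathcal Ay+r)
\]
has a solution, and it is negligible. The function $W:=Y-y$ thus satisfies (b), and
\[
 D_dW=\mathcal AW+E+\widetilde r\quad\text{on }I,\qquad \widetilde r:=(I-P)(\mathcal Ay+r).
\]
The function $\widetilde r$ is negligible and band-limited. As $2^m\le k^N$ for $m\le N\log k$, we obtain $\|D_d^m\widetilde r\|\le(2\tau)^m\|\widetilde r\|\le C\tau^m$ for these $m$.

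\emph{Step 4: Differentiation.} The last equation shows that $W$ is smooth in $x_d$. By the Leibniz rule and~\eqref{eq:A}, the numbers $w_m:=\|D_d^mW\|$ satisfy
\[
 w_{m+1}\le\tau_2w_m+C\sum_{l=1}^m\binom ml k^{-l/2}w_{m-l}+C\tau^m .
\]
Assume $w_l\le K\tau^l$ for all $l\le m$, where $m\le N\log k$. Then,
\[
 w_{m+1}\le K\tau^m\Bigl(\tau_2+C\bigl((1+\tau^{-1}k^{-1/2})^m-1\bigr)+C/K\Bigr).
\]
The middle term is $\mathcal O(k^{-1/2}\log k)$. As $\tau_2<\tau$ and $w_0\le C$, the induction closes for a sufficiently large constant $K$ and large $k$. This proves (c).
\end{proof}

\subsection{The inverse inequality on the physical domain}

\begin{theorem}\label{thm:inverse}
Let $F$ be a source operator and $N\ge1$. Every $z$ satisfying~\eqref{eq:z} is $(N,C)$-resolved.
\end{theorem}
\begin{proof}
Fix $j$, $i$ and $\gamma\in\{0,1\}^d$, and consider the coordinates of Section~\ref{sec:local} around a point of the closed cube. Write $\gamma=(\gamma',\gamma_d)$. On the part of the cube in the box $(-\delta/4,\delta/4)^d$, the function $D^\gamma z$ is a component of $D'^{\gamma'}Y$.

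If $i<d$, we approximate it by the same component of $D'^{\gamma'}\varphi(D')Y$. By~\eqref{eq:ellipsoid}, this function has frequencies $|\xi_i|\le kt_2|\partial_i\Phi(0)|$. If $i=d$, we use $D'^{\gamma'}\varphi(D')W$. In both cases, Lemma~\ref{lem:normal} shows that the error is negligible and that the approximation $w$ satisfies
\[
 \|D_i^mw\|\le C\bigl((1+\eps)\sigma_{j,i}\bigr)^m\qquad\text{for }0\le m\le m_0:=\lfloor N\log k\rfloor .
\]

Finitely many of these boxes, chosen independently of $k$, cover the closed cube. We take a subordinate smooth partition of unity on a neighborhood of the cube. As in the construction of Ehrenpreis (cf.~\cite[Section~1.4]{Hormander}), we convolve its members in $x_i$ with $m_0$ normalized characteristic functions of $(0,c/m_0)$. For small $c$, the resulting functions $\chi_\ell$ still form a subordinate partition of unity on the cube, and $|D_i^m\chi_\ell|\le(Cm_0/k)^m$ for $m\le m_0$.

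With the local approximations $w_\ell$, we set $w:=\sum_\ell\chi_\ell w_\ell$. Then $D^\gamma z-w$ is negligible, and the Leibniz rule gives
\[
 \|D_i^mw\|\le C\bigl((1+\eps)\sigma_{j,i}+Cm_0/k\bigr)^m\le C\bigl((1+\eps)\sigma_{j,i}\bigr)^m,
\]
because $m_0^2/k$ is bounded.
\end{proof}

\section{Robust convergence of the Galerkin method}\label{sec:conv}

Theorems~\ref{thm:approx} and~\ref{thm:inverse} and a scaling yield the following. For every source operator $F$ and every $N$, each solution of $a(z,\cdot)=(Fb,\cdot)$ satisfies
\begin{equation}\label{eq:eta}
 \inf_{v_h\in V_h}\|z-v_h\|_k\le C\eta\,(\|z\|_k+\|b\|),\qquad \eta:=q^p+k^{-N}.
\end{equation}
By complex conjugation, the same holds for the adjoint problem.

\subsection{Splines of maximum smoothness}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:poly} and~\ref{ass:geo} hold, let $\theta\le1-\eps$, and let $q$ be as in~\eqref{eq:q}. There are constants $c$, $C$ and $k_0$ such that, for all $k\ge k_0$ and all $p\ge1$ with $\rho q^{2p}\le c$, Problem~\ref{prob:disc} is uniquely solvable and
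\begin{equation}\label{eq:qo}
 \|u-u_h\|_k\le C(1+\rho q^p)\inf_{v_h\in V_h}\|u-v_h\|_k\qquad\forall\,f\in L^2(\Omega).
\end{equation}
In particular, the method is quasi-optimal, uniformly in $k$, $h$ and $p$, if
\[
 p\ge\frac{\log(\rho/c)}{\log(1/q)} .
\]
If $f=Fb$ for a source operator $F$, we also have for every $N$
\begin{equation}\label{eq:rel}
 \|u-u_h\|_k\le C\bigl(q^p+\rho q^{2p}+k^{-N}\bigr)(\|u\|_k+\|b\|).
\end{equation}
\end{theorem}
\begin{proof}
We use the elliptic projection argument of~\cite{GS} with the operator $T$ from Theorem~\ref{thm:garding}. The form $\widetilde a(u,v):=a(u,v)+(Tu,Tv)$ is uniformly bounded and coercive. We apply~\eqref{eq:eta} with $F=T^*$ and $N=M$.

Let $e\in V$ satisfy $a(e,v_h)=0$ for all $v_h\in V_h$, and let $\Delta:=\inf_{v_h}\|e-v_h\|_k$. Define $z\in V$ and $z_h\in V_h$ by
\[
 a(v,z)=(Tv,Te)\quad\forall\,v\in V,\qquad \widetilde a(v_h,z-z_h)=0\quad\forall\,v_h\in V_h .
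\]
We have $\|z\|_k\le C\rho\|Te\|$. C\'ea's lemma and~\eqref{eq:eta} give
\[
 \|z-z_h\|_k\le C\rho\eta\|Te\| .
\]
Next, define $y\in V$ by $\widetilde a(y,v)=(Te,Tv)$ for all $v\in V$. Then $\|y\|_k\le C\|Te\|$ and $a(y,v)=(T^*(Te-Ty),v)$. By~\eqref{eq:eta}, there is a $y_h\in V_h$ with $\|y-y_h\|_k\le C\eta\|Te\|$. Hence,
\[
 |(Te,T(z-z_h))|=|\widetilde a(y-y_h,z-z_h)|\le C\rho\eta^2\|Te\|^2 .
\]
For every $v_h\in V_h$, the two orthogonality relations yield
\[
 \|Te\|^2=a(e,z-z_h)=\widetilde a(e-v_h,z-z_h)-(Te,T(z-z_h)).
\]
So, $\|Te\|^2\le C\rho\eta\Delta\|Te\|+C\rho\eta^2\|Te\|^2$. Since $\rho\eta^2\le2\rho q^{2p}+2k^{-M}$, the last term can be absorbed if $c$ is small and $k_0$ is large. This gives $\|Te\|\le C\rho\eta\Delta$.

Now~\eqref{eq:garding} and $a(e,e)=a(e,e-v_h)$ show $\|e\|_k^2\le C\|e\|_k\Delta+C\|Te\|^2$. As $\rho\eta\le\rho q^p+1$, we arrive at
\[
 \|e\|_k\le C(1+\rho q^p)\Delta .
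\]
For $e\in V_h$, we have $\Delta=0$. So, the discrete problem has a trivial kernel and is uniquely solvable. The choice $e=u-u_h$ gives~\eqref{eq:qo}. Combining it with~\eqref{eq:eta} for the exponent $N+M$ gives~\eqref{eq:rel}.
\end{proof}

To obtain~\eqref{eq:intro}, choose $\eps$ such that $2/\nu\le1-\eps$ and $(1+\eps)/\nu\le1/\nu'$. Then $q\le1/(\nu'-1)$.

\subsection{Continuous finite elements}

Theorems~\ref{thm:garding} and~\ref{thm:inverse} do not involve the discrete space, so they can be used for other discretizations. Let $S_{p,h}$ be replaced by the continuous piecewise polynomials of degree $p$, and~\eqref{eq:theta} by
\[
 \theta:=\max_{j,i}\frac{k\,h_{j,i}\,\sigma_{j,i}}{2p}.
\]
The smallest number of degrees of freedom per local wavelength is now $\pi/\theta$.

\begin{theorem}\label{thm:fem}
For this discretization, Theorem~\ref{thm:main} holds with $\vartheta:=(1+\eps)\theta$ and $q:=\vartheta^{\eps/2}$. In particular, the method is uniformly quasi-optimal if $\theta\le1-\eps$ and $p\ge C\log k$.
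\end{theorem}
\begin{proof}
Only Theorem~\ref{thm:approx} has to be checked. Now $Q$ is the projector onto the discontinuous piecewise polynomials of degree $p-1$. The Legendre expansion gives (cf.~\cite[Section~3.3]{Schwab})
\[
 \|(I-Q)w\|^2\le\Bigl(\frac h2\Bigr)^{2m}\frac{(p-m)!}{(p+m)!}\|w^{(m)}\|^2,\qquad0\le m\le p .
\]
So, Lemma~\ref{lem:ritz} holds with $h/(2p)$ in place of $h/\pi$, and the projectors $\Pi_i$ are again uniformly bounded. For $m\le\lceil\eps p\rceil$, we have
\[
 \frac{(p+m)!}{(p-m)!}\ge\prod_{l=0}^{m-1}(p^2-l^2)\ge\bigl((1-\eps^2)p^2\bigr)^m\ge(\vartheta p^2)^m .
\]
The functions from Definition~\ref{def:resolved} satisfy $\|\partial_i^mw\|\le K(2\vartheta p/h_{j,i})^m$. Hence, $\|(I-Q_i)w\|\le K\vartheta^{m/2}$. The choice $m=\min\{\lceil\eps p\rceil,\lfloor N'\log k\rfloor\}$ gives the bound $CK(q^p+k^{-N})$.
\end{proof}

The threshold $\pi$ is the one found by dispersion analysis in~\cite{Ainsworth}. We have not optimized $q$ in this case.

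\begin{remark}
Estimate~\eqref{eq:sms} is valid for arbitrary simple knots, with $h$ the largest knot span. Using it in place of Theorem~\ref{thm:alias}, we obtain Theorem~\ref{thm:main} with $q=\vartheta$ for non-uniform matching grids. So, the threshold of two knots per wavelength does not rely on uniform spacing.
\end{remark}

\begin{remark}\label{rem:dtn}
Let $d\in\{2,3\}$, let the outer boundary be a sphere, and let $\alpha=n=1$ near it. Both theorems remain valid if the impedance term on the sphere is replaced by $-k^{-2}\langle\mathrm{DtN}\,u,v\rangle$, where $\mathrm{DtN}$ is the outgoing Dirichlet-to-Neumann map. This term is symmetric and uniformly bounded, and its real part is nonnegative for $u=v$ (cf.~\cite[Section~3]{MS10}). So, Theorem~\ref{thm:garding} and the duality argument are unchanged. In Lemma~\ref{lem:tang}, we continue $z$ as an outgoing solution and treat the sphere as an interface. The moduli of the Hankel functions are decreasing, so the $L^2$ norm of the continuation on a fixed shell is at most $C\|z\|_{L^2(\partial\Omega)}\le Ck^{1/2}$. Local elliptic regularity then bounds each of its Sobolev norms near the sphere polynomially in $k$, which suffices for the proof of Lemma~\ref{lem:tang}. Lemma~\ref{lem:normal} only uses the side of the patch.
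\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

We consider $\Omega=(0,1)$ with one patch, $G_1(x)=x$, $\alpha=n=1$ and Dirichlet conditions. Then $\theta=kh/\pi$. In the orthonormal basis $\sqrt2\sin(l\pi x)$, the form $a$ is diagonal with entries $(l\pi/k)^2-1$. Let $k\notin\pi\mathbb N$, and let $\kappa\in\pi\mathbb N$ be closest to $k$. Then $\rho$ is comparable to $k/|k-\kappa|$. So, the case $\rho\sim k$ and every faster polynomial growth occur. We take the exact solution $u(x)=\sin(\kappa x)$, for which $\|u\|_k$ is comparable to one.

\begin{theorem}\label{thm:sharp}
Let $V_h=S_{p,h}\cap H^1_0(0,1)$ be the space of splines of maximum smoothness, and let $p^2\le k$.
\begin{enumerate}
\item[(a)] If $\theta\ge1+\eps$, then $\|u-v_h\|_k\ge c$ for all $v_h\in V_h$.
\item[(b)] If $\theta\le1-\eps$ and $q_0:=\theta/(2-\theta)$, then $\inf_{v_h}\|u-v_h\|_k\le Cq_0^p$, whereas every solution of Problem~\ref{prob:disc} satisfies
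\[
 \|u-u_h\|_k\ge c\min\{1,\rho q_0^{2p}\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{A test function.} Let
\[
 \chi(x):=\sum_{m=p}^{4p}\binom{4p}m\sin^{2m}(\pi x)\cos^{8p-2m}(\pi x).
\]
This is a cosine polynomial with frequencies at most $8\pi p$, which vanishes to order $2p$ at both end points. As a tail of a binomial distribution, it satisfies $0\le\chi\le1$, and $\chi\ge1/2$ on $[1/4,3/4]$. For an alias $\kappa'=\kappa-2\pi l/h$, $l\in\mathbb N$, we set
\[
 \psi_1:=\bigl(\chi\cos(\kappa x-p\pi/2)\bigr)^{(p)},\qquad
 \psi_2:=\bigl(\chi\cos(\kappa'x-p\pi/2)\bigr)^{(p)} .
\]
Both are cosine polynomials, with frequencies within $8\pi p$ of $\kappa$ and of $|\kappa'|$, respectively. The two functions in the parentheses agree at the knots. So, $p$ integrations by parts show that $\psi_1-\psi_2$ is orthogonal to $S_{p-1,h}$. They also give $(u',\psi_1)=\frac12\kappa^{p+1}\int_0^1\chi\ge\kappa^{p+1}/8$.

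In both cases below, $\kappa$ is not a frequency of $\psi_2$. Hence, every $e=u-v_h$ with $v_h\in V_h$ satisfies
\begin{equation}\label{eq:test}
 \kappa^{p+1}/8\le|(e',\psi_1)|+|(e',\psi_2)| .
\end{equation}
Bernstein's inequality and $p^2\le k$ yield $\|\psi_1\|\le C\kappa^p$ and $\|\psi_2\|\le(|\kappa'|+8\pi p)^p$.

\emph{Proof of (a).} Choose $l$ such that $|\kappa'|\le\pi/h\le k/(1+\eps)$. Then $|\kappa'|+8\pi p<\kappa$, and~\eqref{eq:test} gives $\|e'\|\ge c\kappa$.

\emph{Proof of (b).} Theorem~\ref{thm:alias} with $t=\kappa h/\pi$ and Lemma~\ref{lem:ritz} show
\begin{equation}\label{eq:low}
 \|y-\Pi y\|_k\le CKq_0^p\qquad\text{if }\|y^{(m)}\|\le K\kappa^m\text{ for all }m\ge2 .
\end{equation}
Here, replacing $\kappa$ by $k$ in the rate only costs a factor $(1+C/k)^p\le C$. The case $y=u$ is the first claim.

Let $e=u-u_h$. We may assume $\|e\|_k\le\delta$ for a small constant $\delta$. We split the sine series as $e=e_0+e_1$, where $e_0$ contains the frequencies up to $\kappa$. The remaining frequencies exceed $k$, so $a$ is positive on them. Let $A:=a(e_1,e_1)$.

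We take $l=1$. Then $|\kappa'|=k/q_0+\mathcal O(1)$ and $1/q_0\ge1+2\eps$. So, all frequencies of $\psi_2$ exceed $(1+\eps)k$, where $a$ is uniformly coercive, and $\|\psi_2\|\le C(\kappa/q_0)^p$. From~\eqref{eq:test}, we obtain $1\le C\delta+Cq_0^{-p}A^{1/2}$. For small $\delta$, this means
\[
 A\ge c\,q_0^{2p}.
\]

Let $w:=e_0-\Pi e_0$. By~\eqref{eq:low}, $\|w\|_k\le C\delta q_0^p$. Galerkin orthogonality gives
\[
 a(e,e)=A+a(e,e_0)=A+a(e_1,w)+a(e_0,w).
\]
The Cauchy--Schwarz inequality on the frequencies above $\kappa$ yields $|a(e_1,w)|\le A^{1/2}\|w\|_k$. For the last term, let $y$ be the sine polynomial with $y''=e_0''+k^2e_0$. It satisfies the hypothesis of~\eqref{eq:low} with $K=C\delta$. As $w'$ is orthogonal to $S_{p-1,h}$,
\[
 |a(e_0,w)|=k^{-2}|(y',w')|=k^{-2}|((y-\Pi y)',w')|\le C\delta^2q_0^{2p}.
\]
For small $\delta$, we conclude $a(e,e)\ge c\,q_0^{2p}$. On the other hand,
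\[
 a(e,e)=a(e,u)=(\kappa^2/k^2-1)(e,u)\le C\rho^{-1}\|e\|_k ,
\]
and the second claim follows.
\end{proof}

Part (a) shows that, with fewer than two knots per wavelength, no degree up to $\sqrt k$ gives an accurate solution. For fixed $\nu>2$, we have $q_0=1/(\nu-1)$. Let
\[
 p_*:=\frac{\log\rho}{\log(\nu-1)},
\]
and let $\delta>0$ be fixed. By Theorem~\ref{thm:main}, the method is uniformly quasi-optimal for $p\ge(1+\delta)p_*$. By part (b), the ratio of the Galerkin error to the best approximation error is at least $c\min\{q_0^{-p},\rho q_0^p\}$. This is unbounded if $p\to\infty$ with $p\le(1-\delta)p_*$. In the same way, the error tends to zero for $p\ge(1+\delta)p_*/2$ by~\eqref{eq:rel}, and it stays away from zero for $p\le p_*/2$.

\begin{thebibliography}{99}
\bibitem{Ainsworth} M. Ainsworth, Discrete dispersion relation for $hp$-version finite element approximation at high wave number, SIAM J. Numer. Anal. 42 (2004).
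\bibitem{BS} I. Babu\v{s}ka, S. Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, SIAM J. Numer. Anal. 34 (1997).
\bibitem{BSW} D. Baskin, E. A. Spence, J. Wunsch, Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations, SIAM J. Math. Anal. 48 (2016).
\bibitem{BCM} M. Bernkopf, T. Chaumont-Frelet, J. M. Melenk, Wavenumber-explicit stability and convergence analysis of $hp$ finite element discretizations of Helmholtz problems in piecewise smooth media, Math. Comp. 94 (2025).
\bibitem{DM} G. C. Diwan, M. S. Mohamed, Pollution studies for high order isogeometric analysis and finite element for acoustic problems, Comput. Methods Appl. Mech. Engrg. 350 (2019).
\bibitem{DW} Y. Du, H. Wu, Preasymptotic error analysis of higher order FEM and CIP-FEM for Helmholtz equation with high wave number, SIAM J. Numer. Anal. 53 (2015).
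\bibitem{GLSW} J. Galkowski, D. Lafontaine, E. A. Spence, J. Wunsch, Decompositions of high-frequency Helmholtz solutions via functional calculus, and application to the finite element method, SIAM J. Math. Anal. 55 (2023).
\bibitem{GRS} J. Galkowski, M. Rachh, E. A. Spence, Helmholtz boundary integral methods and the pollution effect, preprint (2025).
\bibitem{GS} J. Galkowski, E. A. Spence, Sharp preasymptotic error bounds for the Helmholtz $h$-FEM, SIAM J. Numer. Anal. 63 (2025).
\bibitem{Hormander} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\bibitem{HCB} T. J. R. Hughes, J. A. Cottrell, Y. Bazilevs, Isogeometric analysis: CAD, finite elements, NURBS, exact geometry and mesh refinement, Comput. Methods Appl. Mech. Engrg. 194 (2005).
\bibitem{HRS} T. J. R. Hughes, A. Reali, G. Sangalli, Duality and unified analysis of discrete approximations in structural dynamics and wave propagation: comparison of $p$-method finite elements with $k$-method NURBS, Comput. Methods Appl. Mech. Engrg. 197 (2008).
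\bibitem{IB} F. Ihlenburg, I. Babu\v{s}ka, Finite element solution of the Helmholtz equation with high wave number. Part II: The $h$-$p$ version of the FEM, SIAM J. Numer. Anal. 34 (1997).
\bibitem{LSW21} D. Lafontaine, E. A. Spence, J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, Comm. Pure Appl. Math. 74 (2021).
\bibitem{LSW22} D. Lafontaine, E. A. Spence, J. Wunsch, Wavenumber-explicit convergence of the $hp$-FEM for the full-space heterogeneous Helmholtz equation with smooth coefficients, Comput. Math. Appl. 113 (2022).
\bibitem{McLean} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.
\bibitem{MS10} J. M. Melenk, S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, Math. Comp. 79 (2010).
\bibitem{MS11} J. M. Melenk, S. Sauter, Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation, SIAM J. Numer. Anal. 49 (2011).
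\bibitem{SMS} E. Sande, C. Manni, H. Speleers, Sharp error estimates for spline approximation: explicit constants, $n$-widths, and eigenfunction convergence, Math. Models Methods Appl. Sci. 29 (2019).
\bibitem{Schatz} A. H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, Math. Comp. 28 (1974).
\bibitem{Schoenberg} I. J. Schoenberg, Cardinal Spline Interpolation, SIAM, 1973.
\bibitem{Schwab} C. Schwab, $p$- and $hp$-Finite Element Methods, Clarendon Press, 1998.
\bibitem{ST} J. Sogn, S. Takacs, Robust multigrid solvers for the biharmonic problem in isogeometric analysis, Comput. Math. Appl. 77 (2019), arXiv:1802.00220.
\bibitem{Takacs} S. Takacs, Robust approximation error estimates and multigrid solvers for isogeometric multi-patch discretizations, Math. Models Methods Appl. Sci. 28 (2018), arXiv:1709.05375.
\bibitem{TT} S. Takacs, T. Takacs, Approximation error estimates and inverse inequalities for B-splines of maximum smoothness, Math. Models Methods Appl. Sci. 26 (2016).
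\bibitem{Zworski} M. Zworski, Semiclassical Analysis, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
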